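\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[numbers,sort]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem~\ref{thm:alg}}
\newtheorem*{thmB}{Theorem~\ref{thm:hard}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\alg}{\textsc{alg}}
\newcommand{\pol}{\textsc{mark}}
\newcommand{\hist}{\mathcal{H}}
\new{}{}
\begin{document}

\title{How to Match Departing Agents in Adversarial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study edge-weighted online windowed matching. The vertices of a weighted graph arrive in adversarial order, and each must be matched within $d$ periods or lost. Ashlagi, Burq, Dutta, Jaillet, Saberi and Sholley gave a $1/4$-competitive algorithm and proved that no algorithm is better than $1/2$-competitive. We show that neither bound is tight.

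Our first main result is a $0.29$-competitive randomized algorithm. It also improves the ratio for stochastic departures with non-decreasing hazard rate from $1/8$ to $0.145$. Our second main result is that for every $d\ge3$ no algorithm, even a fractional one, is better than $2/5$-competitive. For fractional matchings we show that $0.329$ is attainable. The exact optimal ratio remains open.
\end{abstract}

\section{Introduction}

In the online matching problem of Karp, Vazirani and Vazirani~\cite{KVV90}, an arriving vertex is matched at once or never. With arbitrary edge weights this rules out a constant competitive ratio, since any match may block a far heavier one. Many markets, however, allow a short delay. A ride-sharing platform can hold a request for a few minutes while it looks for a second passenger.

Ashlagi et al.~\cite{ABD23} proposed \emph{online windowed matching} as a model of such markets. One vertex of a general weighted graph arrives in each period and leaves $d$ periods later. They showed that the delay is enough for a constant ratio: their Postponed Greedy algorithm is $1/4$-competitive. A path with two edges shows that $1/2$ cannot be exceeded. This leaves two basic questions. Can Postponed Greedy be beaten? And is $1/2$, which is the right answer for $d=1$, attainable for longer windows? In this paper we answer the first question positively and the second negatively.

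\subsection{Main results}

Vertex $v$ arrives in period $v$ and reveals the weights of its edges to the vertices that are present. It departs in period $v+L_v$, and at that moment the algorithm has a last chance to match it. In the \emph{windowed} model $L_v=d$ for all $v$. With \emph{stochastic departures}, the $L_v$ are i.i.d.\ and are not announced in advance. The benchmark is the maximum-weight matching in hindsight.

Our first main result is one algorithm for both models. Throughout, $\Gamma=\frac{847}{2916}>0.2904$.

\begin{theorem}[Informal]\label{thm:alg}
There is a randomized online algorithm for general weighted graphs that is
\begin{enumerate}[leftmargin=*]
\item[(1)] $\Gamma$-competitive in the windowed model, for every $d$;
\item[(2)] $\Gamma/2$-competitive with stochastic departures, for every waiting time distribution with non-decreasing hazard rate.
\end{enumerate}
\end{theorem}

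The corresponding ratios in~\cite{ABD23} are $1/4$ and $1/8$. The algorithm does not need to know $d$, the waiting time distribution, or the number of vertices. With an arbitrarily small loss, it runs in polynomial time in the windowed model (Appendix~\ref{app:proofs}).

Our second main result is that longer windows make the problem strictly harder.

\begin{theorem}[Informal]\label{thm:hard}
For every $d\ge3$, no online algorithm for the windowed model is better than $2/5$-competitive, even on forests and even if it may output a fractional matching.
\end{theorem}

For $d=2$ a short variant gives the bound $4/9$ (Example~\ref{ex:two} in Appendix~\ref{app:examples}). Hence the ratio $1/2$ is attainable if and only if $d=1$.

\subsection{Techniques}

Our approach loosely resembles the simulation technique of Kesselheim, Psomas and Vardi~\cite{KPV19} for the secretary problem with stochastic departures. Their policies act only when a candidate leaves. To analyze them, they let a policy \emph{pretend}, for instance that extra candidates have arrived, and couple the pretended process to the real one so that it has exactly a prescribed distribution. Our algorithm similarly pretends that some unmatched vertices are taken, so that the pretended state has exactly a product distribution at all times.

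To see why this helps, note that every vertex plays two roles. First it may be chosen by an earlier vertex, and later, on departure, it may choose a later one. Postponed Greedy loses a factor $2$ by assigning each arrival greedily to a single earlier vertex. It loses another factor $2$ by alternating between the roles along the resulting paths. The natural way to reduce the first loss is to spread each arrival over several earlier vertices. But then there are no paths, and a departing vertex may be free mostly when its neighbors are not. Resolving this with independent coins costs yet another factor $2$ (Example~\ref{ex:coins}).

We let a departing vertex $u$ \emph{mark} each of its later neighbors by an independent coin, although it takes at most one of them. The coins are generated from the mark of $u$ itself, so that their best outcomes occur when $u$ is unmarked. Since $u$ leaves immediately afterwards, this dependence leaves with it, and the remaining marks are again independent. The value obtained by each vertex is then bounded by an explicit formula, and a primal-dual argument chooses the biases of the coins.

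For Theorem~\ref{thm:hard} we use a gadget with three edges. Suppose that a present vertex has already been matched with probability $\ell$. To stay $c$-competitive on the gadget, the algorithm must match a new vertex with probability about $\ell+\frac52c-1$. That vertex starts the next gadget, at much larger weights. If $c>2/5$, the probabilities eventually exceed $1$.

\subsection{Case study: fractional matchings}

Since Theorem~\ref{thm:hard} applies to fractional algorithms, it is natural to ask how well they can do. We show in Section~\ref{sec:frac} that the ratio $0.329$ is attainable. This exceeds $\frac12(1-1/e)\approx0.316$, which is what one gets by giving half of each vertex to each role and running water-filling. The proof passes to a known distribution over instances, where the dual prices of the best online algorithm are martingales. It shows that the algorithm exists, but does not give an efficient one.

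\subsection{Related work}

Besides the results above, Ashlagi et al.~\cite{ABD23} study random arrival order, where they show that batching is asymptotically $0.279$-competitive. Pavone et al.~\cite{PSST} extend the windowed model to hypergraphs. In fully online matching~\cite{HKT18} the deadlines are arbitrary but the graph is unweighted. With Poisson arrivals at known rates, stronger guarantees are possible~\cite{AS25,ANNS26}. See~\cite{HTW24} for a survey.

Postponed Greedy builds on matching with free disposal~\cite{FKMMP09}. For that problem, online correlated selection~\cite{FHTZ22} beats greedy, and the best ratio we know of is $0.5368$~\cite{BC21}. Substituting this algorithm for greedy in Postponed Greedy gives less than $0.269$. We do not use correlated selection. We are not aware of an earlier upper bound below $1/2$ for the windowed model.

Several of our ingredients are borrowed. The two roles of a vertex, and the passing of one coin along a path, come from~\cite{ABD23}; our coupling extends the latter to fractional assignments. Keeping a dual variable for each weight level is due to Devanur et al.~\cite{DHKMY16}. Deriving the dual from a differential equation for a concave return follows Devanur and Jain~\cite{DJ12}. Patel and Wajc~\cite{PW24} also obtain independence by treating every proposing item as used, whether or not it is sold.

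\section{Model}

An instance consists of vertices $1,\dots,n$ and weights $w_{uv}\ge0$ for $u<v$, fixed in advance. Whenever we write a pair $uv$, we mean $u<v$. Vertex $u$ has an integer \emph{waiting time} $L_u\ge0$, and $uv$ is an \emph{edge} if $v\le u+L_u$. We write $\opt$ for the maximum weight of a matching in the resulting graph.

In period $t$, vertex $t$ arrives (if $t\le n$), and its edges to earlier vertices are revealed with their weights. Then the vertices $u$ with $u+L_u=t$ depart, in their order of arrival. A vertex is \emph{present} from its arrival until its departure. As in Postponed Greedy~\cite{ABD23}, the algorithm observes these events for matched and unmatched vertices alike. At any moment, including just before a departure, it may irrevocably match two present unmatched vertices. We write $\alg$ for the weight of its matching. The algorithm is \emph{$c$-competitive} if $\E[\alg]\ge c\,\E[\opt]$ on every instance.

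The waiting times are i.i.d. For two independent waiting times $L,L'$, let
\[
\theta=\inf_a\ \Pr[a+L'\ge L\mid L\ge a],
\]
where $a$ ranges over the integers $a\ge1$ with $\Pr[L\ge a]>0$. (We exclude the trivial case $L\equiv0$.) For an edge $uv$, we say that $v$ \emph{outlives} $u$ if $v$ is present when $u$ departs, that is, if $v+L_v\ge u+L_u$.

\begin{obs}\label{obs:theta}
In the windowed model, $\theta=1$. If the hazard rate $\Pr[L=t\mid L\ge t]$ is non-decreasing in $t$, then $\theta\ge1/2$.
\end{obs}

The first statement is immediate. In the second case, the distribution of $L-a$ given $L\ge a$ is stochastically dominated by that of $L$, so $\theta\ge\Pr[L'\ge L]\ge1/2$.

\section{The Marking Algorithm}\label{sec:alg}

In this section we define and analyze our algorithm, which we call $\pol$.

\begin{thmA}
For every instance and every waiting time distribution, $\pol$ satisfies $\E[\alg]\ge\theta\,\Gamma\,\E[\opt]$.
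\end{thmA}

The informal statement follows by Observation~\ref{obs:theta}. The algorithm has a deterministic part, which acts on arrivals, and a randomized part, which acts on departures. The first part is an offer rule.

\begin{definition}
An \emph{offer rule} chooses, when $v$ arrives, an \emph{offer} $x_{uv}\ge0$ for every edge $uv$, such that $\sum_u x_{uv}\le1/2$. The offers depend only on the weights and departures seen so far.
\end{definition}

Roughly speaking, $x_{uv}$ is the probability that $v$ is set aside for $u$. The other half of $v$ is reserved for its own departure. The following example shows why offers cannot be rounded with fresh coins.

\begin{example}[The coins must depend on the departing vertex]\label{ex:coins}
Suppose that $u$ is unavailable with probability $1/2$, and that its only later neighbor $v$ offers $x_{uv}=1/2$. If $v$ is set aside by a fresh coin, then $uv$ is matched with probability $1/4$. If $v$ is set aside exactly when $u$ is available, then $uv$ is matched with probability $1/2$. The state of $v$ has the same distribution in both cases.
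\end{example}

We prove Theorem~\ref{thm:alg} in three steps. (1) Any offers can be rounded so that the states of the present vertices stay independent (Lemma~\ref{lem:indep}). (2) The rounding earns an explicit value for each offer (Lemma~\ref{lem:value}). (3) There is an offer rule whose total value is at least $\Gamma\cdot\opt$ (Lemma~\ref{lem:offers}).

\subsection{The pretended state is independent}

Every present vertex is either \emph{marked} or \emph{unmarked}, and it is unmarked on arrival. The algorithm pretends that marked vertices are taken. For a present vertex $v$, let $b_v$ be the sum of $x_{uv}$ over the earlier neighbors $u$ that have departed so far. Note that $b_v\le1/2$.

When $u$ departs, let $v_1,\dots,v_k$ be its later neighbors that outlive it, in non-increasing order of $w_{uv_i}$, with ties broken by arrival. The algorithm does the following.

\begin{enumerate}[leftmargin=*]
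\item Set $r_i=x_{uv_i}/(1-b_{v_i})$ if $v_i$ is unmarked, and $r_i=0$ otherwise. Here $b_{v_i}$ does not yet include $x_{uv_i}$. Let $P_i=\prod_{j\le i}(1-r_j)$, with $P_0=1$.
\item Draw $U$ uniformly from $[0,1-b_u)$ if $u$ is unmarked, and from $[1-b_u,1)$ if $u$ is marked.
\item Let $I$ be the least $i$ with $U<1-P_i$. If there is no such $i$, do nothing further.
\item Mark $v_I$. For each $j>I$ independently, mark $v_j$ with probability $r_j$.
\item If $u$ is unmarked, match $u$ to $v_I$.
\end{enumerate}

Step 4 is carried out even when $u$ is marked. The marks that do not come with a match are the pretended ones.

\begin{lemma}\label{lem:indep}
Condition on all waiting times. After every arrival and every departure,
\begin{enumerate}[leftmargin=*]
\item[(i)] every present vertex that is matched is marked;
\item[(ii)] the marks of the present vertices are mutually independent, and $v$ is marked with probability~$b_v$.
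\end{enumerate}
In particular, the algorithm outputs a matching. Moreover, when $u$ departs, $U$ is uniform on $[0,1)$ and independent of the marks that the other present vertices had just before.
\end{lemma}

\begin{proof}
After the conditioning, the offers and the sequence of arrivals and departures are deterministic. We use induction along this sequence. An arrival clearly preserves (i) and (ii), so consider the departure of $u$.

If $I$ exists, then $P_I<P_{I-1}$. Hence $r_I>0$, and $v_I$ was unmarked. By (i), Step 5 therefore matches two unmatched vertices. The one that stays is marked in Step 4, so (i) is preserved.

Now condition on the marks of all present vertices other than $u$. This fixes $r_1,\dots,r_k$. By (ii), $u$ is still marked with probability $b_u$, so $U$ is uniform on $[0,1)$. This proves the last statement of the lemma. It also shows that $I=i$ has probability $P_{i-1}-P_i=r_i\prod_{j<i}(1-r_j)$. Thus $I$ is distributed as the first success among independent coins with biases $r_1,\dots,r_k$. Step 4 tosses the remaining coins, so the set of newly marked vertices contains each $v_i$ independently with probability $r_i$.

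Each $r_i$ depends only on the old mark of $v_i$, and the old marks are independent. Hence the new marks are independent. Finally, $v_i$ is now marked with probability $b_{v_i}+(1-b_{v_i})\frac{x_{uv_i}}{1-b_{v_i}}=b_{v_i}+x_{uv_i}$, as required.
\end{proof}

\subsection{The value of an offer}

The factor $1-r_i$ is random, since it depends on the mark of $v_i$. We compare it with a worst-case factor that depends only on the offer. For $x\in[0,1/2]$, define the random variable
\[
\xi(x)=\begin{cases}\frac1{1+2x}&\text{with probability }\frac12+x,\\[2pt] 1&\text{with probability }\frac12-x.\end{cases}
\]
Its mean is $1-x$. Given the offers, let the $\xi_{uv}$ be independent, with $\xi_{uv}$ distributed as $\xi(x_{uv})$. These variables are auxiliary, and $\E_\xi$ denotes expectation over them only. For an edge $uv$ and a weight level $\sigma\ge0$, let
\[
Z_{uv}(\sigma)=\prod_{u<v'<v:\ w_{uv'}>\sigma}\xi_{uv'}.
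\]
This product summarizes the offers above level $\sigma$ that $u$ received before $v$ arrived.

\begin{definition}
Let $V(z)=\max\{z-\frac12,0\}$. The \emph{value} of the offer of $v$ to $u$ is
\[
m_{uv}=\int_0^{w_{uv}}\E_\xi\big[V(Z_{uv}(\sigma))-V(Z_{uv}(\sigma)\,\xi_{uv})\big]\,d\sigma .
\]
\end{definition}

Note that $m_{uv}$ is non-negative and is determined when $v$ arrives.

\begin{lemma}\label{lem:value}
For every offer rule, $\E[\alg]\ge\theta\cdot\E\big[\sum_{uv}m_{uv}\big]$, where the sum is over all edges.
\end{lemma}

\begin{proof}
First condition on all waiting times, and consider the departure of $u$. Let $G_u$ be the weight of the edge matched in Step 5, or $0$ if there is none. Fix $\sigma\ge0$, and let $S=\{v_1,\dots,v_q\}$ consist of those $v_i$ with $w_{uv_i}>\sigma$.

If $U<1/2$, then $u$ is unmarked, because $b_u\le1/2$. If $U<1-P_q$, then $I\le q$. By Lemma~\ref{lem:indep}, $U$ is uniform and independent of $P_q$, so
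\begin{equation}\label{eq:level}
\Pr[G_u>\sigma]\ \ge\ \E\big[\min\{1-P_q,\tfrac12\}\big]=\tfrac12-\E[V(P_q)].
\end{equation}

By the same lemma, the factors $1-r_i$ of $P_q$ are independent. Write $x=x_{uv_i}$. The factor $1-r_i$ has mean $1-x$. Since $b_{v_i}\le\frac12-x$, it takes values in $[\frac1{1+2x},1]$. The variable $\xi(x)$ has the same mean and is supported on the endpoints of this interval, so it gives every convex function at least as large an expectation. As $V$ is convex, we may replace the factors one at a time, and get
\begin{equation}\label{eq:convex}
\E[V(P_q)]\le\E_\xi\Big[V\Big(\prod_{v\in S}\xi_{uv}\Big)\Big].
\end{equation}

For $v\in S$, let $Z'_v=\prod_{v'\in S,\,v'<v}\xi_{uv'}$. Then $Z'_v\ge Z_{uv}(\sigma)$, because $Z'_v$ omits the factors of the vertices that do not outlive $u$. For any $y\in[0,1]$, the difference $V(z)-V(zy)=z\int_y^1\mathbf 1[zt>\frac12]\,dt$ is non-decreasing in $z$. Telescoping in the order of arrival, starting from $V(1)=\frac12$, gives
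\begin{equation}\label{eq:tele}
\tfrac12-V\Big(\prod_{v\in S}\xi_{uv}\Big)=\sum_{v\in S}\big(V(Z'_v)-V(Z'_v\xi_{uv})\big)\ge\sum_{v\in S}\big(V(Z_{uv}(\sigma))-V(Z_{uv}(\sigma)\xi_{uv})\big).
\end{equation}
Combine \eqref{eq:level}--\eqref{eq:tele}, integrate over $\sigma$, and sum over $u$. Removing the conditioning, we obtain
\[
\E[\alg]\ge\E\Big[\sum_{uv}m_{uv}\cdot\mathbf 1[v\text{ outlives }u]\Big].
\]

Finally, fix $u<v$ and condition on the departures observed before $v$ arrives. They determine whether $uv$ is an edge and, if so, the value $m_{uv}$. In that case $L_u$ is distributed as $L$ given $L\ge v-u$, and $L_v$ is an independent waiting time. So $v$ outlives $u$ with conditional probability at least~$\theta$.
\end{proof}

\subsection{Choosing the offers}

The offers are guided by the \emph{deficit function} $D\colon[0,1]\to[0,\Gamma]$, given by
\[
D(z)=\begin{cases}0&\text{if } z\le\frac12,\\[2pt]
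\frac56\left(z-\frac12\right)&\text{if }\frac12\le z\le\frac59,\\[2pt]
\frac13\left(z-\frac{125}{972z^2}\right)&\text{if }\frac59\le z\le1.\end{cases}
\]
It is continuous and non-decreasing, and $D(1)=\Gamma$. The only other property we need is the following inequality, which is proved in Appendix~\ref{app:proofs}.

\begin{claim}\label{claim:key}
For all $z\in[0,1]$ and $x\in[0,1/2]$,
\[
\E\big[V(z)-V(z\xi(x))\big]\ \ge\ \E\big[D(z)-D(z\xi(x))\big]+2x\,\E\big[D(z\xi(x))\big].
\]
\end{claim}

When $v$ arrives, define the \emph{deficit} of an edge $uv$ under an offer $x$ as
\[
\delta_{uv}(x)=\int_0^{w_{uv}}\E_\xi\big[D(Z_{uv}(\sigma)\,\xi(x))\big]\,d\sigma,
\]
where $\xi(x)$ is independent of $Z_{uv}(\sigma)$. This function is continuous and non-increasing in $x$. It depends only on earlier offers and on revealed weights.

If $v$ has an earlier neighbor, $\pol$ chooses offers that maximize $\sum_u\int_0^{x_{uv}}\delta_{uv}(x)\,dx$ subject to $x_{uv}\ge0$ and $\sum_ux_{uv}=1/2$, breaking ties in a fixed way. Let $\beta_v=\max_u\delta_{uv}(x_{uv})$, and let $\beta_v=0$ if $v$ has no earlier neighbor. Every $u$ with $x_{uv}>0$ has $\delta_{uv}(x_{uv})=\beta_v$. Otherwise, moving a little of its offer to a neighbor with larger deficit would increase the objective. Therefore
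\begin{equation}\label{eq:water}
\sum_u2x_{uv}\,\delta_{uv}(x_{uv})=\beta_v .
\end{equation}

\begin{lemma}\label{lem:offers}
For all weights and all waiting times, the offers of $\pol$ satisfy $\sum_{uv}m_{uv}\ge\Gamma\cdot\opt$.
\end{lemma}

\begin{proof}
Define
\[
a_{uv}=\int_0^{w_{uv}}\E_\xi\big[D(Z_{uv}(\sigma))-D(Z_{uv}(\sigma)\xi_{uv})\big]\,d\sigma\ \ge0,
\qquad \alpha_u=\sum_va_{uv}.
\]
Apply Claim~\ref{claim:key} with $z=Z_{uv}(\sigma)$ and $x=x_{uv}$, take expectations, and integrate over $\sigma\in[0,w_{uv}]$. This gives $m_{uv}\ge a_{uv}+2x_{uv}\delta_{uv}(x_{uv})$. Summing over all edges and using \eqref{eq:water},
\begin{equation}\label{eq:pd}
\sum_{uv}m_{uv}\ge\sum_u\alpha_u+\sum_v\beta_v .
\end{equation}

Next, fix an edge $uv$. At each level $\sigma<w_{uv}$, consider the integrands of $a_{uv'}$ for the $v'\le v$ with $w_{uv'}>\sigma$. They telescope to $D(1)-\E_\xi[D(Z_{uv}(\sigma)\xi_{uv})]$. All other contributions to $\alpha_u$ are non-negative. Hence
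\[
\alpha_u\ \ge\ \Gamma w_{uv}-\delta_{uv}(x_{uv})\ \ge\ \Gamma w_{uv}-\beta_v .
\]
Sum the inequality $\alpha_u+\beta_v\ge\Gamma w_{uv}$ over the edges of a maximum-weight matching. No variable appears twice and all are non-negative, so the right-hand side of \eqref{eq:pd} is at least $\Gamma\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:indep}, $\pol$ outputs a matching. By Lemmas~\ref{lem:value} and~\ref{lem:offers}, $\E[\alg]\ge\theta\,\E[\sum_{uv}m_{uv}]\ge\theta\,\Gamma\,\E[\opt]$.
\end{proof}

\section{Upper Bound for Longer Windows}\label{sec:hard}

From now on we consider the windowed model. A \emph{fractional algorithm} assigns a number $x_{uv}\ge0$ to each edge, such that the numbers at every vertex sum to at most $1$, and $x_{uv}$ depends only on the weights revealed by period $u+d$. Its value is $\sum_{uv}w_{uv}x_{uv}$. A randomized algorithm yields a fractional one with the same expected value: let $x_{uv}$ be the probability that it matches $u$ to $v$. So it suffices to prove the following.

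\begin{thmB}
Let $d\ge3$. If a fractional algorithm is $c$-competitive on all instances whose positive-weight edges form a forest, then $c\le2/5$.
\end{thmB}

Fix an integer $k\ge1$ and a number $M>1$. Define \emph{hubs} $h_j=2+j(d-1)$ for $j=0,\dots,k$. For $j<k$, \emph{phase} $j$ has the following edges.
\begin{itemize}[leftmargin=*]
\item The \emph{early edge} joins $h_j-1$ to $h_{j+1}$ and has weight $M^j/2$.
\item The \emph{late edge} joins $h_j$ to $h_{j+1}$ and has weight $M^j$.
\item The \emph{rival edge} joins $h_j$ to $h_{j+1}+1$ and has weight $M^j$.
\end{itemize}
Their lengths are $d$, $d-1$ and $d$, so all three fit in the window. Instance $A_j$ consists of the early and late edges of phases $0,\dots,j$. Instance $B_j$ is $A_j$ together with the rival edge of phase $j$. All other weights are zero, and all instances have $h_k+1$ vertices. Each is a path of hubs with pendant edges.

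Let $e_j$ and $f_j$ be the numbers that the algorithm assigns to the early and the late edge of phase $j$ on instance $A_j$. Let $\ell_0=0$ and $\ell_{j+1}=e_j+f_j$. Both edges meet $h_{j+1}$, so $\ell_{j+1}\le1$. The early and late edges of the phases before $j$ have total weight at most $\epsilon M^j$, where $\epsilon=\frac3{2(M-1)}$.

\begin{lemma}\label{lem:step}
For every $j<k$, we have $\ell_{j+1}\ge\ell_j+\frac52c-1-2\epsilon$.
\end{lemma}

\begin{proof}
On $A_j$ the optimum is at least $M^j$, so
\begin{equation}\label{eq:A}
\tfrac12e_j+f_j+\epsilon\ge c .
\end{equation}

Now consider $B_j$. The early edge of phase $j$ is decided by period $h_j-1+d=h_{j+1}$. Up to this period $B_j$ agrees with $A_j$, so the edge again gets $e_j$.

If $j\ge1$, both edges of phase $j-1$ are decided by period $h_{j-1}+d=h_j+1$. Since $d\ge3$, this is earlier than period $h_{j+1}$, when the first edges of phase $j$ are revealed. So these two edges get the same numbers as on $A_{j-1}$, and they use $\ell_j$ of the capacity of $h_j$. The late and the rival edge of phase $j$ both meet $h_j$, so together they get at most $1-\ell_j$. This bound also holds for $j=0$.

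The early and the rival edge of phase $j$ form a matching of weight $\frac32M^j$. Therefore
\begin{equation}\label{eq:B}
\tfrac12e_j+(1-\ell_j)+\epsilon\ge\tfrac32c .
\end{equation}
Adding \eqref{eq:A} and \eqref{eq:B} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Summing Lemma~\ref{lem:step} over $j<k$ gives $1\ge\ell_k\ge k(\frac52c-1-2\epsilon)$. Letting $k$ and $M$ tend to infinity gives $c\le2/5$.
\end{proof}

\section{Case Study: Fractional Matchings}\label{sec:frac}

The offers of $\pol$ are fixed on arrival. For fractional algorithms we can also exploit the information that comes between the arrival of $v$ and the departure of its neighbors. Let $\lambda=5/3$ and
\[
K=1+\ln\lambda+\lambda\ln\frac{\lambda}{\lambda-1}<3.038 .
\]
Table~\ref{table} collects our bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Setting & Ashlagi et al.~\cite{ABD23} & This paper\\
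\hline
Windowed, randomized algorithm & $1/4$ & $0.290$\\
Windowed, fractional algorithm & $1/4$ (implied) & $0.329$\\
Windowed, upper bound ($d\ge3$) & $1/2$ & $2/5$\\
Non-decreasing hazard rate, randomized algorithm & $1/8$ & $0.145$\\
\hline
\end{tabular}
\caption{Competitive ratios under adversarial arrival order.}\label{table}
\end{table}

\begin{theorem}\label{thm:frac}
For every $d$ there is a fractional algorithm with competitive ratio $1/K>0.329$.
\end{theorem}

\subsection{Dual prices as martingales}

We view an instance as an infinite sequence of vertices with finitely many non-zero weights, and we only use edges of positive weight. We first treat a known distribution over instances. We use Doob's maximal inequality: a non-negative martingale $(y_t)$ that starts at $y$ satisfies $\Pr[\max_ty_t\ge s]\le y/s$ for all $s>0$.

\begin{lemma}\label{lem:bayes}
For every finitely supported distribution over instances, some fractional algorithm has expected value at least $\E[\opt]/K$.
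\end{lemma}

\begin{proof}
Let $\hist_t$ denote the weights revealed by period $t$. The best fractional algorithm for the distribution solves a finite linear program. It has a variable $x_{uv}$ for each realization of $\hist_{u+d}$, and a capacity constraint for each vertex $v$ and each realization of $\hist_{v+d}$. (On histories outside the support the algorithm assigns zeros, which keeps it feasible.)

By duality there are random variables $Y_v\ge0$, with $Y_v$ determined by $\hist_{v+d}$, such that the value of the program is $\sum_v\E[Y_v]$ and
\begin{equation}\label{eq:dual}
Y_u+y_v(u+d)\ge w_{uv}\quad\text{for every edge }uv,\qquad\text{where } y_v(t)=\E[Y_v\mid\hist_t].
\end{equation}
As $y_v$ is a non-negative martingale, \eqref{eq:dual} implies
\begin{equation}\label{eq:start}
y_v(v)\ge\E\big[(w_{uv}-Y_u)_+\mid\hist_v\big],
\end{equation}
where $(s)_+=\max\{s,0\}$. Define the non-negative random variables
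\[
\alpha_u=\int_0^\infty\max_t\big(1-\lambda\Pr[Y_u\le\sigma\mid\hist_t]\big)_+\,d\sigma,
\qquad
\beta_v=\min\Big\{\max_{t\ge v}y_v(t),\ \lambda\,y_v(v)\Big\}.
\]

We claim that $\alpha_u+\beta_v\ge w_{uv}$ for every edge. Taking $t=u+d$ shows that $\alpha_u\ge Y_u$. So \eqref{eq:dual} gives $\alpha_u+\max_{t\ge v}y_v(t)\ge w_{uv}$. Next take $t=v$. Since $w_{uv}$ is determined by $\hist_v$, \eqref{eq:start} gives
\[
\alpha_u\ge\int_0^{w_{uv}}\big(1-\lambda\Pr[Y_u\le\sigma\mid\hist_v]\big)d\sigma
=w_{uv}-\lambda\,\E\big[(w_{uv}-Y_u)_+\mid\hist_v\big]\ge w_{uv}-\lambda\,y_v(v).
\]
This proves the claim, and hence $\opt\le\sum_v(\alpha_v+\beta_v)$.

It remains to bound the expectations. Condition on $\hist_v$ and write $y=y_v(v)$. By Doob's inequality,
\[
\E[\beta_v\mid\hist_v]\le y+\int_y^{\lambda y}\frac ys\,ds=(1+\ln\lambda)\,y .
\]
Thus $\E[\beta_v]\le(1+\ln\lambda)\E[Y_v]$. For $\alpha_u$, fix $\sigma$, and let $p_t=\Pr[Y_u>\sigma\mid\hist_t]$ and $p^*=1-1/\lambda$. The integrand at $\sigma$ equals $\lambda(\max_tp_t-p^*)_+$. By Doob's inequality, its expectation is at most
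\[
\lambda\int_{p^*}^1\frac{\Pr[Y_u>\sigma]}s\,ds=\lambda\ln\frac\lambda{\lambda-1}\cdot\Pr[Y_u>\sigma].
\]
Integrating over $\sigma$ gives $\E[\alpha_u]\le\lambda\ln\frac\lambda{\lambda-1}\cdot\E[Y_u]$. Altogether, $\E[\opt]\le K\sum_v\E[Y_v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Fix a finite family of instances. The fractional algorithms, restricted to this family, form a polytope, and the payoff $\alg-\opt/K$ on each instance is affine on it. By Lemma~\ref{lem:bayes} and von Neumann's minimax theorem, one algorithm has non-negative payoff on the whole family.

An algorithm for all instances is a point in a product of copies of $[0,1]$, one for each edge $uv$ and each history up to period $u+d$. This product is compact. Being feasible and $1/K$-competitive on a given instance is a closed condition, as it consists of linear inequalities in finitely many coordinates. Any finitely many of these conditions can be met together, so all of them can.
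\end{proof}

\section{Future directions}

We close with two questions. We have not determined the optimal ratio for the windowed model, which for $d\ge3$ now lies between $0.290$ and $0.4$. Our rounding pays for independence with pretended marks, and Theorem~\ref{thm:frac} suggests that cheaper rounding would be worthwhile. \emph{Do randomized and fractional algorithms have the same optimal ratio, and what is it?}

With stochastic departures, $\pol$ makes its offers as if every later vertex outlived every earlier one, and the analysis then gives up a factor $\theta$. \emph{How much of this factor can be recovered when the waiting time distribution is known?}

\appendix

\section{Two short windows}\label{app:examples}

\begin{example}[The ratio $1/2$ is attainable for $d=1$]
The graph is a path. Toss one fair coin, and match either all edges $\{u,u+1\}$ with $u$ odd or all those with $u$ even. Every edge is matched with probability $1/2$.
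\end{example}

\begin{example}[The ratio is at most $4/9$ for $d=2$]\label{ex:two}
Consider four instances on six vertices. The first has $w_{13}=1$ and no other positive weight. The second also has $w_{24}=M/2$ and $w_{34}=M$. The third adds $w_{35}=M$ to the second, and the fourth adds $w_{46}=M^2$ to the second.

The number $x_{13}$ is decided by period $3$, so it is the same in all four instances. Likewise, $x_{24}$ is the same in the last three, and $x_{34}$ is the same in the second and the fourth. Up to errors of order $1/M$, being $c$-competitive on the four instances requires, respectively,
\[
x_{13}\ge c,\qquad \tfrac12x_{24}+x_{34}\ge c,\qquad \tfrac12x_{24}+1-x_{13}\ge\tfrac32c,\qquad 1-x_{24}-x_{34}\ge c .
\]
Adding these inequalities and letting $M\to\infty$ gives $2\ge\frac92c$.
\end{example}

\section{Proofs missing from Section~\ref{sec:alg}}\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{claim:key}]
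Let $\kappa=\frac{125}{972}$ and $H=V-D$. At $z=\frac59$ we have $\kappa/z^3=\frac34$, so both non-zero pieces of $D$ have value $\frac5{108}$ and derivative $\frac56$ there. Thus $D$ is continuously differentiable on $[\frac12,1]$. On this interval it has three further properties.
\begin{enumerate}[leftmargin=*]
\item[(a)] $H\ge D/5$. Both pieces are concave, so $D$ is concave, and hence $D\le\frac56V$.
\item[(b)] $D(z)/z$ is concave. It is continuously differentiable, and its pieces $\frac56(1-\frac1{2z})$ and $\frac13(1-\kappa/z^3)$ are concave.
\item[(c)] $H'(z)\ge2D(z)/z$. On $[\frac12,\frac59]$ the left side is $\frac16$, and the right side is $\frac53(1-\frac1{2z})\le\frac16$. On $[\frac59,1]$ both sides equal $\frac23(1-\kappa/z^3)$.
\end{enumerate}

Let $s=2x\in[0,1]$ and $z'=z/(1+s)$. The variable $z\xi(x)$ equals $z'$ with probability $\frac{1+s}2$, and equals $z$ otherwise. After dividing by $\frac{1+s}2$, the claim reads
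\begin{equation}\label{eq:goal}
H(z)-H(z')\ \ge\ \frac{s(1-s)}{1+s}\,D(z)+s\,D(z').
\end{equation}

Suppose first that $z'\ge\frac12$. We use (c), and then the fact that the integral of the concave function in (b) is at least its trapezoid estimate:
\[
H(z)-H(z')\ge\int_{z'}^z\frac{2D(t)}t\,dt\ge(z-z')\Big(\frac{D(z)}z+\frac{D(z')}{z'}\Big)=\frac s{1+s}\,D(z)+s\,D(z').
\]
This implies \eqref{eq:goal}.

Now suppose that $z'<\frac12$, so that $H(z')=D(z')=0$. Property (a) holds for all $z\in[0,1]$, since both of its sides vanish below $\frac12$. It therefore suffices to show that $\frac{s(1-s)}{1+s}\le\frac15$. This is equivalent to $5s^2-4s+1\ge0$, which holds because the discriminant is negative.
\end{proof}

Finally, we show that the offers can be computed efficiently.

\begin{claim}
In the windowed model, for every $\epsilon\in(0,1)$, offers with $\sum_{uv}m_{uv}\ge(\Gamma-\epsilon)\opt$ can be computed with $\mathrm{poly}(d,1/\epsilon)$ arithmetic operations per arrival.
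\end{claim}

\begin{proof}
Let $\eta>0$ be such that $1/(2\eta)$ is an integer. Consider a vertex $v$ with an earlier neighbor, and let $W_v=\max_uw_{uv}$.

The integrand of $\delta_{uv}(x)$ is a step function of $\sigma$ with at most $d$ steps. Each step involves a product of at most $d$ independent two-point variables. Round the product down to a multiple of $\eta$ after each multiplication. The distribution of the rounded product can be computed by dynamic programming, and the rounding error is at most $d\eta$. Since $D$ is $1$-Lipschitz, this estimates $\delta_{uv}(x)$ to within $d\eta W_v$. Moreover, the slope of $x\mapsto\E[D(z\xi(x))]$ is at most $\Gamma+\frac1{1+2x}\le2$ in absolute value, so $\delta_{uv}$ is $2W_v$-Lipschitz.

Start with zero offers. Repeatedly add $\eta$ to the offer with the largest estimated deficit, until the offers sum to $1/2$. Let $\beta_v=\max_u\delta_{uv}(x_{uv})$ at the end. Deficits never increase during this process. So a positive offer had deficit at least $\beta_v-2d\eta W_v$ just before its last increment, and at least $\beta_v-(2d+2)\eta W_v$ afterwards. Hence the left side of \eqref{eq:water} is at least $\beta_v-(2d+2)\eta W_v$.

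The rest of the proof of Lemma~\ref{lem:offers} is unchanged, and gives $\sum_{uv}m_{uv}\ge\Gamma\cdot\opt-(2d+2)\eta\sum_vW_v$. The graph has maximum degree at most $2d$, so its edges split into $4d$ matchings, and $\sum_vW_v\le4d\cdot\opt$. Any $\eta\le\epsilon/(8d(d+1))$ therefore suffices.
\end{proof}

\end{document}
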